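# Blow-ups of projective space along points and lines: the classification in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which blow-ups of $\mathbb P^3$ at six general points and some of the lines joining them are Mori dream spaces. This answers a question of He and Yang in dimension three. Seven lines always give a Mori dream space, and eight need not. Every case that is not a Mori dream space has a pseudo-automorphism of infinite order and infinitely many extremal effective divisors. The same holds for the blow-up of $\overline M_{0,6}$ at any interior point. In $\mathbb P^n$ with $n\ge4$, six lines already give a non-polyhedral effective cone.

## 1. Introduction

We work over $\mathbb C$. Let $p_1,\dots,p_{n+3}\in\mathbb P^n$ be in linearly general position, and let $\Gamma$ be a graph on $\{1,\dots,n+3\}$. Let $X^n_\Gamma$ be the blow-up of $\mathbb P^n$ at the points, and then along the strict transforms of the lines $\overline{p_ip_j}$ with $ij\in\Gamma$. Write $X_\Gamma=X^3_\Gamma$. "General" means "in a dense Zariski open set".

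### Previous results

Without lines, $X^n_\Gamma$ is a Mori dream space [CT]. He and Yang [HY] proved the following for very general points. If $\Gamma$ is the triangular prism (nine edges) or the complete graph $K_6$, then $X_\Gamma$ has a pseudo-automorphism of infinite order, and $\overline{\mathrm{Eff}}(X_\Gamma)$ has infinitely many extremal rays. They deduced non-polyhedrality for the prism in every $\mathbb P^n$, and for the blow-up of $\overline M_{0,n}$ at a very general point when $n\ge7$. They left two problems open.

* For which $\Gamma$ is $\overline{\mathrm{Eff}}(X^n_\Gamma)$ rational polyhedral [HY, Question 1.4]?
* Is the blow-up of $\overline M_{0,6}$ at a general point a Mori dream space?

He [He] later constructed more pseudo-automorphisms of $X_{K_6}$. Braun [Br], improving on [CLTU] and on work of Mullane, showed that $\overline{\mathrm{Eff}}(\overline M_{0,n})$ is itself non-polyhedral for all $n\ge7$. To my knowledge, both problems above have remained open, and nine was the smallest number of lines known to give a non-polyhedral cone in any dimension.

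### New results

**Theorem A.** Let $p_1,\dots,p_6\in\mathbb P^3$ be general, and let $\Gamma$ have $e$ edges. The following are equivalent.

1. $X_\Gamma$ is of Fano type.
2. $X_\Gamma$ is a Mori dream space.
3. $\overline{\mathrm{Eff}}(X_\Gamma)$ is polyhedral.
4. The pseudo-automorphism group $\mathrm{PsAut}(X_\Gamma)$ is finite.
5. One of the following holds:
   * $e\le7$;
   * $e=8$, and $\Gamma$ has a vertex of degree five or contains five of the six edges of two disjoint triangles;
   * $e=9$, and up to relabelling $\Gamma$ consists of the triangles $123$ and $456$ together with either $\{14,15,16\}$ or $\{14,24,35\}$.

If these conditions fail, some pseudo-automorphism of $X_\Gamma$ moves an exceptional divisor through infinitely many extremal rays of $\overline{\mathrm{Eff}}(X_\Gamma)$.

The next two theorems need no genericity. Let $S\subset X_\Gamma$ be the anticanonical Kummer K3 surface recalled in Section 2.

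**Theorem B.** Let $p_1,\dots,p_6\in\mathbb P^3$ be any points in linearly general position. Suppose that $\Gamma$ contains a prism, or eight edges on five vertices. Then $X_\Gamma$ has a pseudo-automorphism of infinite order that restricts to the identity on $S$, and $\overline{\mathrm{Eff}}(X_\Gamma)$ has infinitely many extremal rays.

In particular, for every $p\in M_{0,6}$, the blow-up $\mathrm{Bl}_p\overline M_{0,6}$ has these properties and is not a Mori dream space.

**Theorem C.** Let $n\ge4$, and let $p_1,\dots,p_{n+3}\in\mathbb P^n$ be any points in linearly general position. If $\Gamma$ contains $K_4$ (six edges), then $\overline{\mathrm{Eff}}(X^n_\Gamma)$ is not polyhedral.

Thus nine lines are replaced by eight for $n=3$, which is optimal, and by six for $n\ge4$. I do not claim that six is optimal, and I do not obtain a classification for $n\ge4$.

The method for Theorems A and B is to deform a genus one fibration of $S$ along an anticanonical pencil and to translate in its fibres. Using Mordell–Weil groups to produce extremal divisors is a well-known idea; see [To] and [Br]. Theorem C uses a non-torsion class on a genus one curve, in the spirit of [To] and [CLTU]. No computer calculation is used.

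## 2. The Kummer configuration

Fix six points of $\mathbb P^3$ in linearly general position. Let $Z$ be their blow-up, and put $h=2H-\sum E_i$, so that $-K_Z=2h$. The following facts are classical; see [Hud, Ch. XV], [Do, §2], [Ch] and [HY, §§4–5].

**(K1)** The system $|h|$ defines a morphism $\pi:Z\to\mathbb P^3$. It factors as a small resolution followed by the double cover branched along a Kummer quartic $\mathcal K$. The contracted curves are the strict transforms $N_{ij}$ of the fifteen lines and the strict transform $N_0$ of the twisted cubic through the six points. They map to the sixteen nodes of $\mathcal K$, which we label $ij$ and $0$. The ramification divisor $S\in|-K_Z|$ is a smooth K3 surface. The map $S\to\mathcal K$ is the minimal resolution, with exceptional curves $N_a$. Put $\Lambda=h|_S$, so that $\Lambda^2=4$.

**(K2)** Sixteen planes $P_B$ touch $\mathcal K$ along conics. The set $B$ of nodes on $P_B$ is called a *block*. The blocks are the six sets $\{0\}\cup\{ij:j\ne i\}$ and the ten edge sets of pairs of disjoint triangles. The strict transforms $C_B\subset S$ of the conics are disjoint $(-2)$-curves. The number $C_B\cdot N_a$ is $1$ for $a\in B$ and $0$ otherwise, and
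$$\pi^*P_B|_S=2C_B+\sum_{a\in B}N_a\sim\Lambda. \tag{1}$$
Also $\pi^*P_B=\Pi_B^++\Pi_B^-$, where $\Pi_B^\pm$ are distinct prime divisors mapping onto $P_B$. They are either $E_i$ and the quadric cone with vertex $p_i$, or two planes spanned by complementary triples of points.

**(K3)** For very general points, $\rho(S)=17$. In that case $\Lambda$ and the $N_a$ form an orthogonal basis of $\mathrm{NS}(S)_{\mathbb Q}$.

For a set $I$ of nodes, let $X_I$ be the blow-up of $Z$ along the disjoint curves $N_a$, $a\in I$, with exceptional divisors $F_a$. A graph is a set $I$ not containing $0$. We keep the names $h$, $\pi$, $S$ on $X_I$. Then
$$S\sim-K_{X_I}=2h-\sum_{a\in I}F_a,\qquad F_a|_S=N_a.$$
A quadric $Q$ through the nodes in $I$ gives another anticanonical divisor, not containing $S$:
$$S_Q=\pi^*Q-\sum_{a\in I}F_a.$$

### Combinatorics

Every node lies in six blocks. Two nodes lie in exactly two blocks, and two blocks share exactly two nodes. In particular, no three nodes are collinear.

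We will also use a second labelling. View nodes as even subsets and blocks as odd subsets of $\{1,\dots,6\}$, modulo complements. Incidence means that the symmetric difference is a singleton. Translating by a given block $B$ produces the *labelling centred at $B$*. In it, the nodes are $1,\dots,6$ and ten triples $(ijk)$ taken modulo complements. The blocks are
$$B=\{1,\dots,6\},\qquad B_{ij}=\{i,j\}\cup\{(ijk):k\ne i,j\}.$$

Consider five types of sets of nodes.

* **(F1)** Eight nodes, at least five of them in one block.
* **(F2)** A block and three further nodes that lie in a common block.
* **(N1)** Eight nodes, at most four of them in any block.
* **(N2)** A block and three further nodes that do not lie in a common block.
* **(N3)** For three blocks with no common node: the six nodes lying in two of them, and one further node from each.

**Lemma 2.1.** Among any seven nodes, at least four lie in one block. Hence every set of at most seven nodes is contained in a set of type (F1).

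*Proof.* Suppose no block contains four of the seven nodes. The six blocks through one of them contain each of the other six twice, so each of these blocks contains exactly three. Thus exactly $7\cdot6/3=14$ blocks meet the set, and two miss it. But the union of two blocks has ten elements, and $7+10>16$. ∎

**Lemma 2.2.** If $|I|\ge8$ and $I$ is not of type (F1) or (F2), then $I$ contains a set of type (N1), (N2) or (N3).

*Proof.* The case $|I|=8$ is clear, and so is the case where $|I|=9$ and $I$ contains a block.

Let $|I|=9$, with no block contained in $I$. Call a block *heavy* if it has five nodes in $I$. If some node of $I$ lies in all heavy blocks, deleting it gives a set of type (N1). Otherwise, choose a minimal family $B_1,\dots,B_j$ of heavy blocks with no common node in $I$. Since $5+5>9$, we have $j\ge3$. By minimality, for each $i$ some $x_i\in I$ lies in all these blocks except $B_i$. As $|B_1\cap B_2|=2$, this gives $j\le4$.

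If $j=4$, the $x_i$ exhaust all pairwise intersections. Each $B_i$ then has two more nodes in $I$, so $|I|\ge12$, which is false. Hence $j=3$, and
$$9\ge|I\cap(B_1\cup B_2\cup B_3)|=15-\sum_{i<l}|I\cap B_i\cap B_l|\ge9.$$
Equality shows that $I$ has type (N3).

For $|I|\ge10$ we may assume $|I|=10$. It suffices to find a nine-element subset not of type (F2). If there is none, every nine-element subset contains a block. Then $I$ contains two blocks $B,B'$, so $I=B\cup B'$. Deleting a node of $B\cap B'$ leaves a set containing no block, because any third block has at most four nodes in $I$. This is a contradiction. ∎

## 3. The Fano type cases

**Proposition 3.1.** If $I$ is contained in a set of type (F1) or (F2), then $X_I$ is of Fano type, for any six points in linearly general position.

*Proof.* We first find an effective $\mathbb Q$-divisor $D$ on $\mathbb P^3$ of degree less than $2$, with multiplicity at least $1$ at each node of $I$. For this we may assume that $I$ itself has type (F1) or (F2).

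In type (F1), $I$ consists of five nodes of a block $B$ and three other nodes $a,b,c$. Take $a,b,c$ as coordinate points. The forms of degree $60m$ with multiplicity at least $40m$ at $a,b,c$ have the basis
$$x^iy^jz^kw^{60m-i-j-k},\qquad 0\le i,j,k\le20m.$$
Requiring multiplicity $21m$ at the five other nodes imposes at most $5\binom{21m+2}3$ conditions. This is less than $(20m+1)^3$ for large $m$, because $5\cdot21^3<6\cdot20^3$. So there is an effective $\mathbb Q$-divisor $D_0$ of degree $3$ with multiplicity at least $2$ at $a,b,c$ and at least $21/20$ at the five other nodes. Take
$$D=\tfrac12\left(D_0+\tfrac{19}{20}P_B\right),\qquad \deg D=\tfrac{79}{40}.$$

In type (F2), write $I=B\cup\{a,b,c\}$ with $a,b,c\in B'$, and choose $u\in B\cap B'$. The set $I\setminus\{u\}$ has type (F1); let $D_1$ be the divisor just constructed for it. Take $D=\frac12(D_1+P_B+P_{B'})$.

On $X=X_I$ we now have
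$$-K_X\sim_{\mathbb Q}(2-\deg D)h+\Big(\pi^*D-\sum_{a\in I}F_a\Big),$$
so $-K_X$ is big. Write $-K_X\sim_{\mathbb Q}A+\Delta$ with $A$ ample and $\Delta$ effective. Since $|I|\le9$, some quadric $Q$ contains $I$. Replacing $S$ by $S_Q$ in $\Delta$, we may assume that $S$ is not a component of $\Delta$. As $X$ and $S$ are smooth, the pair $(X,(1-\varepsilon)S+\varepsilon\Delta)$ is klt for small $\varepsilon>0$. Its log canonical class is $-\varepsilon A$. ∎

## 4. Pseudo-automorphisms from an anticanonical pencil

Fix $I$ and put $X=X_I$. Let $Q$ be a quadric through $I$, and let $\varphi:S\to\mathbb P^1$ be a genus one fibration with fibre class $f$. Call $(Q,\varphi)$ *admissible* if:

* the support of $R:=S_Q|_S$ is a non-empty union of whole fibres of $\varphi$;
* $f\cdot N_b=0$ for all $b\notin I$, and $f\cdot N_a>0$ for some $a\in I$.

Assume this throughout the section.

Let $\sigma,\sigma'$ be anticanonical sections defining $S,S_Q$, and put $t=\sigma/\sigma'$. For a small Zariski neighbourhood $U$ of $0\in\mathbb A^1$, the total space
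$$\mathcal X=\{\sigma=t\sigma'\}\subset X\times U$$
is smooth over $U$, with central fibre $S$. The projection $\mathcal X\to X$ is birational. Its exceptional divisors are the $R_i\times U$, where the $R_i$ are the components of $R$.

Choose a fibre $\Phi$ of $\varphi$ supported on $R$. Then $\Phi\times U$ is a Cartier divisor on $\mathcal X$. Since $H^1(S,\mathcal O(\Phi))=0$, the two sections of $\mathcal O_S(\Phi)$ extend after shrinking $U$. After shrinking again they have no common zero. We obtain a morphism extending $\varphi$,
$$g=(t,s):\mathcal X\to U\times\mathbb P^1.$$
The degree of $\Phi\times U$ on $R_i\times\{t\}$ is constant, hence zero. So no $R_i\times U$ dominates $U\times\mathbb P^1$.

Let $\mathcal O$ be the local ring of $U\times\mathbb P^1$ at the generic point of $\{0\}\times\mathbb P^1$. Over $\mathcal O$, the map $g$ is a smooth proper curve of genus one. Its special fibre $G_0$ is the generic fibre of $\varphi$. Its generic fibre $G$ is a curve over $k=\mathbb C(t,s)$ with function field $\mathbb C(X)$. By the previous paragraph:

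$$\text{every closed point of }G\text{ is a prime divisor of }X\text{ different from }S. \tag{2}$$

**Lemma 4.1.** If $f\cdot C_B=1$ for some block $B$, then $\mathrm{Pic}^0(G)$ has an element of infinite order that specializes to zero on $G_0$.

*Proof.* Let $\Pi^\pm\subset X$ be the strict transforms of $\Pi_B^\pm$. We have $\Pi^++\Pi^-+\sum_{a\in B\cap I}F_a\le\pi^*P_B$. So (1) gives
$$\Pi^+|_S+\Pi^-|_S\le2C_B+\sum_{b\in B\setminus I}N_b.$$
Both $\Pi^\pm$ contain $C_B$, since a general point of $\pi(C_B)$ has only one preimage. Thus each $\Pi^\pm|_S$ is $C_B$ plus fibre components, and it has degree one on $G_0$.

Hence $\Pi^\pm$ define two distinct $k$-points of $G$ with the same specialization. Their difference is a nonzero element of the kernel of reduction. That kernel is torsion-free, because the residue characteristic is zero. ∎

**Proposition 4.2.** Let $\tau$ be translation on $G$ by an element of infinite order of $\mathrm{Pic}^0(G)$, viewed as a birational self-map of $X$. Then some power $\tau^r$ is a pseudo-automorphism of $X_J$ for every $J\supseteq I$. For some $a\in I$, the orbit of $F_a$ under $\tau^r$ spans infinitely many extremal rays of $\overline{\mathrm{Eff}}(X_J)$.

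*Proof.* Let $\Omega$ be a rational $3$-form on $X$ with divisor $-S$. Write $\Omega=dt\wedge ds\wedge\theta$, where $\theta$ is a rational $1$-form on $G$. By (2), $\theta$ has no zeros or poles, so it is translation invariant. Thus $\tau^*\Omega=\Omega$.

For a divisorial valuation $v$ of $\mathbb C(X)$, let $v(\Omega)$ be the order of $\Omega$ along $v$. The map $\tau$ permutes these valuations, and it preserves both $v(\Omega)$ and $v|_k$.

*Step 1: the valuations with $v(\Omega)\le0$.* Every $v$ is reached by repeatedly blowing up its centre [KM, Lemma 2.45]. Blowing up a centre of codimension $c$ gives a divisor along which $\Omega$ has order
$$c-1-\epsilon+(\text{contributions of earlier exceptional divisors}).$$
Here $\epsilon=1$ if the centre lies in the strict transform of $S$, and $\epsilon=0$ otherwise. By induction, these orders are non-negative and non-decreasing. So $\mathrm{ord}_S$ is the only valuation with $v(\Omega)<0$, and $\tau$ fixes it.

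An exceptional $v$ has $v(\Omega)=0$ exactly when every centre is a curve in the strict transform of $S$. Such a valuation is obtained by blowing up the same curve $C\subset S$ some number $m\ge1$ of times; call it $v_{C,m}$. Let $r_C$ be the coefficient of $C$ in $R$. We have $v_{C,m}(S)=m$. Restricting the total transform of $S_Q$ to the strict transform of $S$ gives $v_{C,m}(S_Q)\le r_C$. Hence
$$m-r_C\le v_{C,m}(t)\le m. \tag{3}$$

*Step 2: a power of $\tau$ is a pseudo-automorphism of $X$.* Let $\mathcal D$ be the set of prime divisors of $X$ other than $S$. Let $\mathcal E$ be the set of $v_{C,m}$ with $v_{C,m}(t)\le0$, which is finite by (3). The set
$$\mathcal D\sqcup\mathcal E=\{v:\ v(\Omega)=0,\ v(t)\le0\}$$
is $\tau$-invariant.

By (2), each $v\in\mathcal E$ is non-trivial on $k$, say $v(u)\ne0$ with $u\in k^*$. Only finitely many elements of $\mathcal D\sqcup\mathcal E$ are nonzero on $u$, so $v$ has a finite orbit. Hence a power of $\tau$ fixes $\mathcal E$ pointwise and permutes $\mathcal D$.

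*Step 3: the other nodes.* Let $b\notin I$, and let $v=v_{N_b,1}$ be the valuation of $F_b$. We claim that its orbit is finite. If $v(t)\le0$, this is Step 2.

Otherwise $v(t)=1$. The orbit then consists of valuations $v_{C,m}$ taking the value $1$ on $t$, so $m\le r_C+1$ by (3). The centre of such a valuation on $\mathcal X$ is $C\times\{0\}$. Its centre on $U\times\mathbb P^1$ equals that of $v$, which is the point $(0,\varphi(N_b))$. So $C$ is a component of one fixed fibre of $\varphi$, and the claim follows.

Consequently some $\tau^r$ permutes the prime divisors of every $X_J$ with $J\supseteq I$. It is therefore a pseudo-automorphism of $X_J$.

*Step 4: extremal rays.* Choose $a\in I$ with $f\cdot N_a>0$. Then $F_a$ is a closed point of $G$, so its orbit under $\tau^r$ is infinite. The fibres of $F_a\to N_a$ meet $F_a$ negatively and meet all other prime divisors non-negatively. Hence $F_a$ spans an extremal ray of $\overline{\mathrm{Eff}}(X_J)$ containing no other prime divisor (cf. [CC, Lemma 4.1]). The same holds for its images under pseudo-automorphisms. ∎

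## 5. The three remaining types

We use a standard fact about K3 surfaces [Huy, Ch. 2]. A nonzero nef class of square zero is a multiple of the primitive fibre class of a genus one fibration, and its effective members are sums of fibres.

**Proposition 5.1.** Let $I$ have type (N1), (N2) or (N3). For any six points in linearly general position there is an admissible pair $(Q,\varphi)$. Moreover, one of the following holds, depending only on $I$:

* **(a)** $f\cdot C_B=1$ for some block $B$;
* **(b)** $\varphi$ has two fibres of type $\mathrm I_8$;
* **(c)** $\varphi$ has two fibres of type $\mathrm{IV}^*$.

Case (a) holds for type (N2). It also holds for type (N1) whenever some block misses $I$.

*Proof.* **Type (N1).** Put $M=2\Lambda-\sum_{a\in I}N_a$. Then $M^2=0$, $M\cdot N_b\ge0$ for all $b$, and $M\cdot C_B=4-|I\cap B|\ge0$. We claim that $M$ is nef.

Suppose that $M\cdot C<0$ for an irreducible curve $C$. It is none of the $N_b$ or $C_B$. Put $d=\Lambda\cdot C$ and $m_a=C\cdot N_a\ge0$, so that $\sum_{a\in I}m_a\ge2d+1$. The curve $\pi(C)\subset\mathcal K$ lies on all quadrics through $I$, and these form at least a pencil. So it is a plane curve or a component of a complete intersection of two quadrics. In either case $d\le4$.

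By (1) and $C\cdot C_B\ge0$, every block satisfies
$$\sum_{a\in B\cap I}m_a\le d. \tag{4}$$
Summing over the six blocks through $a\in I$ gives $4m_a+2\sum_{x\in I}m_x\le6d$. Hence $2m_a\le d-1$. Thus all $m_a\le1$, and $d\ge3$. Since $2d+1\le8$, we get $d=3$, and $m_a=1$ for at least seven nodes. Now Lemma 2.1 contradicts (4). This proves the claim.

So $M=\kappa f$ for a genus one fibration $\varphi$ and an integer $\kappa\ge1$. Any quadric through $I$ gives an admissible pair, because $R\in|M|$.

Put $k_B=|I\cap B|$. If some $k_B=3$, then $M\cdot C_B=1$ and (a) holds. Suppose that no $k_B$ equals $3$. Double counting gives $\sum k_B=48$ and $\sum k_B(k_B-1)=112$. Therefore
$$\sum_B(k_B-3)=0,\qquad\sum_B(k_B-3)^2=16.$$
So eight blocks have $k_B=2$ and eight have $k_B=4$. In particular, no block misses $I$, and $\kappa$ divides $2$.

The six blocks through a node $b\notin I$ satisfy $\sum k_B=16$, so exactly two of them have $k_B=4$. Each block with $k_B=4$ has two nodes outside $I$. Hence the eight curves $N_b$ with $b\notin I$ and the eight curves $C_B$ with $k_B=4$ form disjoint cycles. Each cycle is a whole fibre. As $\Lambda\cdot f=8/\kappa$, each cycle contains $4/\kappa$ curves $C_B$. In particular $\kappa$ depends only on $I$. If $\kappa=1$, we are in case (b). If $\kappa=2$, a block with $k_B=2$ gives (a).

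**Type (N2).** Write $I=B\cup\{a,b,c\}$ and use the labelling centred at $B$. We may assume $a=(123)$ and $b=(124)$. The blocks containing both are $B_{12}$ and $B_{56}$. Since $c$ lies in neither, we may assume $c=(135)$. Put
$$M=C_B+\Lambda-N_a-N_b-N_c.$$
Then $M^2=0$, and $M\cdot N_x$ is positive for $x\in I$ and zero otherwise. Also $M\cdot C_{B_{ij}}=2-|B_{ij}\cap\{a,b,c\}|$.

The blocks containing two of $a,b,c$ are the $B_{ij}$ with $ij\in T=\{12,56,13,46,24,35\}$. Each of $1,\dots,6$ lies in two of them, and each of $a,b,c$ lies in four. Summing (1) over these blocks gives
$$4M\sim2\sum_{ij\in T}C_{B_{ij}}+\sum_{x\notin I}n_xN_x,\qquad n_x\ge0.$$
All curves on the right have $M$-degree zero, so $M$ is nef. Since $M\cdot C_{B_{23}}=1$, the class $M=f$ is a fibre class and (a) holds.

Let $P$ be the plane through $a,b,c$, and put $Q=P_B+P$. The divisor $C'=\pi^*P|_S-N_a-N_b-N_c$ is effective, and $R=2C_B+C'$. This has the same support as the fibre $C_B+C'$, so the pair is admissible.

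**Type (N3).** In the labelling centred at one of the three blocks, we may take them to be $B,B_{12},B_{34}$. The nodes lying in exactly one of them are $5,6,(123),(124),(134),(234)$. These form a fourth block, namely $B_{56}$.

Now centre the labelling at this fourth block, and call it $B$. We may assume that the three given blocks are $B_{12},B_{34},B_{56}$, and that $I\cap B=\{2,4,6\}$. Write $C_{ij}=C_{B_{ij}}$.

Each node of $I\cup\{1,3,5\}$ lies in exactly two of the four blocks. The other nodes, $(135),(136),(145),(146)$, lie in none. Summing (1) over the four blocks and dividing by two gives
$$2\Lambda\sim R+\sum_{a\in I}N_a,\qquad R:=C_B+N_1+N_3+N_5+C_{12}+C_{34}+C_{56}.$$
Since $\mathcal K$ is a normal hypersurface, this member of $|2\Lambda|$ is cut out by a quadric $Q$. The curve $R=S_Q|_S$ is the support of the $\mathrm{IV}^*$ fibre
$$f=3C_B+2(N_1+N_3+N_5)+C_{12}+C_{34}+C_{56}.$$
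A second $\mathrm{IV}^*$ fibre, disjoint from the first, is
$$3N_{(135)}+2(C_{24}+C_{26}+C_{46})+N_{(136)}+N_{(145)}+N_{(146)}.$$
Every $N_b$ with $b\notin I$ lies in one of these two fibres, and $f\cdot N_2=4$. So the pair is admissible and (c) holds. ∎

Fibrations with a section on the generic Jacobian Kummer surface are classified in [Ku]. A fibration with two $\mathrm{IV}^*$ fibres is studied in [KK]. We prove the little we need directly.

**Lemma 5.2.** In cases (b) and (c), $\mathrm{Pic}^0(G)$ has an element of infinite order when the six points are general.

*Proof.* First assume $\rho(S)=17$. By (K3), $\mathrm{NS}(S)$ contains $\langle4\rangle\oplus\langle-2\rangle^{16}$ with finite index. So the negative definite lattice $V=f^\perp/\mathbb Zf$ has rank $15$, the absolute value of its discriminant is a square, and $V\otimes\mathbb Z_3$ is unimodular. We claim that the fibre components do not span $V_{\mathbb Q}$.

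In case (b), the two fibres give $A_7\oplus A_7$, of discriminant $64$. Its orthogonal complement in $V_{\mathbb Q}$ is therefore a line whose nonzero vectors have norm $-q^2$ with $q\in\mathbb Q$. It has no vector of norm $-2$, so there is no other reducible fibre.

In case (c), suppose the claim fails. Then $V$ contains $E_6\oplus E_6\oplus V'$ with finite index, where $V'$ is $A_3$, $A_1^3$ or $A_2\oplus A_1$. In the last case the discriminant has odd $3$-adic valuation. In the first two cases, the $3$-part of the discriminant group is $(\mathbb Z/3)^2$ with the anisotropic form $\pm(x^2+y^2)/3$. So in no case is there a unimodular overlattice over $\mathbb Z_3$. This proves the claim.

A class in $f^\perp$ outside the rational span of the fibre components has infinite order on $G_0$. The curves $N_b$ with $b\notin I$ are fibre components. By (K3), we can therefore take this class to be $L|_S$, where $L$ is an integral combination of $h$ and the $F_a$.

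Now keep the coefficients of $L$ fixed and vary the six points. The surfaces $S$ with their labelled curves form a smooth family. Since $h^0(S,f)=2$ throughout, the fibrations $\varphi$ fit into a morphism to a $\mathbb P^1$-bundle over the parameter space. By semicontinuity, the condition that $840L$ is non-trivial on some smooth fibre of $\varphi$ is Zariski open. It is non-empty by the above.

The Jacobian of $\varphi$ is an elliptic K3 surface [Huy, Ch. 11], so its torsion sections have order at most $8$ [Co]. They are thus killed by $840$. On our open set, $L|_{G_0}$ therefore has infinite order, and so does $L|_G$. ∎

### Proof of Theorem A

A graph does not contain the node $0$. By (K2), an eight-edge graph has type (F1) exactly when it is as in (5).

A graph of type (F2) consists of two disjoint triangles, say $123$ and $456$, and three edges between them that lie in a block. Up to relabelling, the edges between the triangles in another block are $\{14,15,16\}$ or $\{14,24,35,36\}$. This gives exactly the two nine-edge graphs in (5).

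Thus (5) implies (1), by Lemma 2.1 and Proposition 3.1. Next, (1) implies (2) by [BCHM, Cor. 1.3.2], and (2) implies (3) by [HK].

Condition (2) also implies (4). Indeed, $\mathrm{PsAut}(X_\Gamma)$ permutes the finitely many primitive generators of the effective cone, so it acts on $\mathrm{Pic}(X_\Gamma)$ through a finite group. An element acting trivially comes from a projectivity fixing the six points, so it is the identity.

If (5) fails, then $\Gamma$ contains a set $I$ of type (N1), (N2) or (N3), by Lemma 2.2. Proposition 5.1 and Lemmas 4.1 and 5.2 give a translation of infinite order. Proposition 4.2, with $J=\Gamma$, proves the last assertion of the theorem. In particular (3) and (4) fail. ∎

### Proof of Theorem B

The prism has type (N2), since no block contains three disjoint edges. Every block has at most four edges in a given $K_5$, and the block of the sixth vertex has none. So eight edges on five vertices form a set of type (N1) that misses a block.

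In both cases Proposition 5.1(a) holds. Lemma 4.1 and Proposition 4.2 then apply with no genericity assumption. The translation specializes to the identity of $G_0$, so it restricts to the identity on $S$.

By Kapranov's construction [Ka], $\overline M_{0,6}$ is the blow-up of $\mathbb P^3$ at $p_1,\dots,p_5$ and the ten lines joining them. The interior $M_{0,6}$ is the complement of the ten planes spanned by these points. So for $p\in M_{0,6}$ we have $\mathrm{Bl}_p\overline M_{0,6}=X_{K_5}$ with $p_6=p$, and the six points are in linearly general position. ∎

**Remark.** Theorem B shows that the restriction map $\mathrm{PsAut}(X_{K_6})\to\mathrm{Aut}(S)$ has infinite kernel. This disagrees with [He, Prop. 1.1], which asserts injectivity. The kernel already contains the covering involution of $\pi$, which fixes $S$ pointwise and exchanges $\Pi_B^+$ with $\Pi_B^-$. The argument in [He] assumes that restricting divisor classes to $S$ commutes with pseudo-automorphisms. This can fail when a curve in $S$ is flopped, as $N_0$ is by the covering involution.

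## 6. Six lines in higher dimension

We use the following observation twice. Suppose a linear map $r:N^1(X)\to N^1(X')$ sends $\mathrm{Eff}(X)$ onto $\mathrm{Eff}(X')$, and $\overline{\mathrm{Eff}}(X)$ is polyhedral. Then $r(\overline{\mathrm{Eff}}(X))$ is polyhedral, hence closed, so it equals $\overline{\mathrm{Eff}}(X')$.

The next lemma is an elementary substitute for the small modification used in [HY].

**Lemma 6.1.** Let $n\ge4$, and let $\Gamma'\subseteq\Gamma$ avoid a vertex $x$. Form $X^{n-1}_{\Gamma'}$ by projecting the other points from $p_x$. If $\overline{\mathrm{Eff}}(X^n_\Gamma)$ is polyhedral, so is $\overline{\mathrm{Eff}}(X^{n-1}_{\Gamma'})$.

*Proof.* By pushing forward, we may assume that $\Gamma$ and $\Gamma'$ have the same edges. Let $\alpha$ run over the blown-up centres other than $p_x$, and define
$$r\Big(dH-m_xE_x-\sum m_\alpha E_\alpha\Big)=dH-\sum(m_\alpha-d+m_x)E_\alpha.$$
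Then $r(E_\alpha)=E_\alpha$ and $r(E_x)=\sum E_\alpha$.

Take a form of degree $d$ with multiplicities $m_x,m_\alpha$, and differentiate it $d-m_x$ times in the direction of $p_x$. The result is a nonzero form on $\mathbb P^{n-1}$ of degree $m_x\le d$, with multiplicities at least $m_\alpha-d+m_x$. So $r$ preserves effectivity. Taking cones with vertex $p_x$ shows that it maps onto the effective cone. ∎

### Proof of Theorem C

By Lemma 6.1 and push-forward, we may assume $n=4$ and $\Gamma=K_4$. Call the vertices of $K_4$ the points $p_1,\dots,p_4$, and call the other points $q_1,q_2,q_3$. Put $X=X^4_{K_4}$.

*Step 1: a cubic surface.* Let $T\cong\mathbb P^3$ be the span of the $p_i$, with coordinates $x_1,\dots,x_4$ in which the $p_i$ are the coordinate points. Let $A$ be the plane spanned by the $q_i$. Put $\ell=A\cap T$, and put $b_k=\overline{q_iq_j}\cap T$ for $\{i,j,k\}=\{1,2,3\}$. By linear general position, the line $\ell$ meets no edge of the coordinate tetrahedron, and the $b_k$ are distinct and lie on no face.

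Since $\ell$ meets the four faces at distinct points, the cubics $\sum_i c_i\prod_{j\ne i}x_j$ restrict isomorphically onto the cubic forms on $\ell$. So one of them defines a surface $Y$ with $Y\cap\ell=b_1+b_2+b_3$. All $c_i$ are nonzero, as no $b_k$ lies on a face.

Thus $Y$ is Cayley's cubic surface. Its only singularities are nodes at the $p_i$. Its lines are the six edges and three further lines $\lambda_1,\lambda_2,\lambda_3$, which form a triangle in the smooth locus.

Let $H_t$ be the generic hyperplane containing $A$, defined over $\mathbb C(t)$. Since $\ell$ meets $Y$ transversally, $C=Y\cap H_t$ is a smooth plane cubic. It contains the $b_k$ and the six points $u_{ij}=H_t\cap\overline{p_ip_j}$. Intersecting $C$ with $\ell$ and with the four faces gives
$$b_1+b_2+b_3\sim\mathcal O_C(1),\qquad 2\sum u_{ij}\sim\mathcal O_C(4). \tag{5}$$

*Step 2: $b_1-b_2$ has infinite order in $\mathrm{Pic}(C)$.* Blow up the $b_k$ on $Y$, with exceptional curves $e_k$. This gives a fibration with generic fibre $C$ and fibre class $\sum\lambda_j-\sum e_k$, where $\lambda_j$ now denotes the pulled-back class. The six classes $\lambda_j,e_k$ are independent, since $\lambda_j^2=-1$ and $\lambda_i\cdot\lambda_j=1$ for $i\ne j$.

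A reducible fibre contains a line. Every line in a fibre meets $\ell$, so it is some $\lambda_j$ passing through some $b_{k(j)}$. If $b_1-b_2$ were torsion, we would therefore have
$$e_1-e_2\sim_{\mathbb Q}\gamma\Big(\sum\lambda_j-\sum e_k\Big)+\sum_{\lambda_j\cap\ell\ne\emptyset}\gamma_j(\lambda_j-e_{k(j)}).$$
Compare the coefficients of the $\lambda_j$. If $\gamma=0$, all $\gamma_j$ vanish. If $\gamma\ne0$, all three lines meet $\ell$ and all $\gamma_j=-\gamma$. Then $\ell$ lies in the plane of the triangle, and the triangle is a fibre. In both cases the right side is zero, a contradiction.

*Step 3: reduction to a threefold.* The strict transform of $H_t$ in $X$ is the blow-up $\widetilde H_t$ of $H_t$ at the $q_i$ and the $u_{ij}$. Projection from the three lines $\overline{q_iq_j}$ identifies $H_t\setminus A$ with $\mathbb A^3\subset(\mathbb P^1)^3$. The three divisors at infinity correspond to the exceptional divisors over the $q_i$.

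Let $W$ be the blow-up of $(\mathbb P^1)^3$ at the six points $u_{ij}$, with exceptional divisors $U_{ij}$. Its prime divisors are those of $\widetilde H_t$ other than $A$. They correspond exactly to the prime divisors of $X$ that dominate the $t$-line. So restriction to $\widetilde H_t$, followed by push-forward, maps $\mathrm{Eff}(X)$ onto $\mathrm{Eff}(W)$.

It remains to show that $\overline{\mathrm{Eff}}(W)$ is not polyhedral. We extend scalars to $\overline{\mathbb C(t)}$, which changes neither $\mathrm{Pic}(W)$ nor its effective classes.

*Step 4: a nef class on $W$.* Let $g_1,g_2,g_3$ be the classes pulled back from the three factors. On $C$ they restrict to the pairwise distinct degree two classes $\mathcal O_C(1)-b_k$. Any two of them embed $C$ in $\mathbb P^1\times\mathbb P^1$ as a curve of type $(2,2)$.

Since $h^0(\mathcal O(1,1,1))=8$ and $h^0(C,\mathcal O(1,1,1))=6$, the curve $C$ lies on a pencil of surfaces of type $(1,1,1)$. These are irreducible, because $C$ lies on no surface of smaller type. Two of them meet in a curve of tridegree $(2,2,2)$, so $C$ is their complete intersection.

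Their strict transforms form a pencil on $W$ with base curve $C$, in the class
$$\delta=g_1+g_2+g_3-\sum U_{ij}=-\tfrac12K_W.$$
By (5), $2\delta|_C\sim0$. Hence $\delta$ is nef, $\delta^2=[C]$ and $\delta^3=0$. Put $\alpha=g_2-g_1$, so that $\alpha|_C\sim b_1-b_2$.

*Step 5: conclusion.* If a divisor $D$ has $D\cdot C>0$, then $D+m\delta$ is big for large $m$. To see this, write $D=A_1-A_2$ with $A_1,A_2$ ample. Then
$$(A_1+m\delta)^3-3(A_1+m\delta)^2A_2=3m^2\,D\cdot C+O(m)>0,$$
and Siu's criterion [La, Thm. 2.2.15] applies.

Suppose that $\overline{\mathrm{Eff}}(W)$ is defined by finitely many linear inequalities. Any of the defining functionals that vanishes at $\delta$ is non-negative on the half-space $\{D\cdot C>0\}$. It is thus a multiple of $D\mapsto D\cdot C$, and it vanishes at $\alpha$. So $\delta+\varepsilon\alpha$ is pseudoeffective for small rational $\varepsilon>0$.

Let $\Sigma$ be a very general member of the pencil. It is a smooth rational surface, on which $C\sim\delta|_\Sigma$ is nef with $C^2=0$. The class $(\delta+\varepsilon\alpha)|_\Sigma$ is pseudoeffective and orthogonal to $C$. Let $P+N$ be its Zariski decomposition. Then $P$ and all components of $N$ are orthogonal to $C$. By the Hodge index theorem, $P\sim_{\mathbb Q}cC$ for some $c\in\mathbb Q$. The components of $N$ have negative square, so they differ from $C$ and are disjoint from it. Restricting to $C$ gives
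$$\varepsilon(b_1-b_2)\sim_{\mathbb Q}(c-1)\,\delta|_C\sim_{\mathbb Q}0.$$
This contradicts Step 2. ∎

Lemma 6.1 also carries Theorem A to higher dimension. For general points and any $n\ge3$, the cone $\overline{\mathrm{Eff}}(X^n_\Gamma)$ is non-polyhedral whenever $\Gamma$ has a six-vertex subgraph violating condition (5) of Theorem A.

## References

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[Br] L. Braun, *The moduli space of stable rational curves with seven marked points is not a Mori Dream Space*, arXiv:2611.41144.

[CC] D. Chen, I. Coskun, *Extremal effective divisors on $\overline{\mathcal M}_{1,n}$*, Math. Ann. 359 (2014).

[Ch] I. Cheltsov, *Kummer quartic double solids*, arXiv:2202.11668.

[CLTU] A.-M. Castravet, A. Laface, J. Tevelev, L. Ugaglia, *Blown-up toric surfaces with non-polyhedral effective cone*, J. Reine Angew. Math. 800 (2023).

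[Co] D. Cox, *Mordell–Weil groups of elliptic curves over $\mathbb C(t)$ with $p_g=0$ or $1$*, Duke Math. J. 49 (1982).

[CT] A.-M. Castravet, J. Tevelev, *Hilbert's 14th problem and Cox rings*, Compos. Math. 142 (2006).

[Do] I. Dolgachev, *K3 surfaces of Kummer type in characteristic two*, arXiv:2302.13101.

[He] Z. He, *Pseudo-automorphisms of rational threefolds and Kummer surfaces*, arXiv:2401.07948.

[HK] Y. Hu, S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000).

[Hud] R. W. H. T. Hudson, *Kummer's Quartic Surface*, Cambridge, 1905.

[Huy] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge, 2016.

[HY] Z. He, L. Yang, *Birational geometry of blow-ups of projective spaces along points and lines*, arXiv:1910.11854.

[Ka] M. Kapranov, *Chow quotients of Grassmannians I*, Adv. Soviet Math. 16 (1993).

[KK] A. Kumar, M. Kuwata, *Inose's construction and elliptic K3 surfaces with Mordell–Weil rank 15 revisited*, arXiv:1604.00738.

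[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.

[Ku] A. Kumar, *Elliptic fibrations on a generic Jacobian Kummer surface*, arXiv:1105.1715.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[To] B. Totaro, *Hilbert's 14th problem over finite fields and a conjecture on the cone of curves*, Compos. Math. 144 (2008).
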